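\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=1.15in]{geometry}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{fact}[lem]{Fact}
\newtheorem{exa}[lem]{Example}
\newtheorem{rmk}[lem]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pr}{pr}
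\DeclareMathOperator{\id}{id}

\begin{document}

\title[The direct limit closure of perfect complexes]
{The direct limit closure of perfect complexes\\ on schemes, stacks and tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Christensen and Holm proved that every semi-flat complex of modules over a ring is a direct limit of bounded complexes of finitely generated free modules. We consider Grothendieck tensor categories with finitely presented unit that are generated by dualizable objects. We show that the analogous theorem holds over all DG algebras in such a category if and only if the unit is compact in the derived category.

It follows that a quasi-compact semi-separated scheme has the resolution property if and only if every semi-flat complex on it is a direct limit of bounded complexes of vector bundles. In particular, every flat quasi-coherent sheaf on a quasi-projective scheme is a direct limit of vector bundles of finite rank. We also classify the noetherian algebraic stacks with affine diagonal on which the theorem holds after every affine base change.
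\end{abstract}

\maketitle

\section{Introduction}

A complex $F$ is \emph{semi-flat} if the functor $-\ot F$ on complexes is exact and preserves acyclicity. Christensen and Holm \cite[Theorem~1.1]{CH} proved that the semi-flat complexes over a ring are exactly the direct limits of bounded complexes of finitely generated free modules. This extends the theorem of Govorov and Lazard on flat modules \cite{Gov,Laz}. We determine how far the theorem remains true in categories, such as that of quasi-coherent sheaves, that need not have any nonzero projective objects.

Throughout, a \emph{direct limit} is a colimit over a directed set in an abelian category, not a homotopy colimit. Sheaves are quasi-coherent, and \emph{vector bundles have finite rank}. A scheme or stack $X$ has the \emph{resolution property} if the vector bundles generate $\Qcoh(X)$.

\subsection*{Previous results}
The strongest earlier results that we know of are the following.
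\begin{itemize}
\item Bak \cite{Bak} extended the Christensen--Holm theorem to DG modules over DG rings. He also described the direct limits of dualizable objects in abstract module categories by flatness together with an additional vanishing condition. On a noetherian scheme with enough vector bundles, his Theorem~4 says that a sheaf $F$ is a direct limit of vector bundles if and only if $F$ is flat \emph{and} $\Ext^1(\cO_X,E\ot F)=0$ for every $E$ such that $\Ext^1(V,E)=0$ for all vector bundles $V$.
\item Positselski and \v S\v tov\'\i\v cek \cite[Theorems~2.4 and~4.5]{PS}, improving on Estrada, Guil Asensio and Odaba\c s\i\ \cite{EGO}, proved a countable version of the Christensen--Holm theorem. On a quasi-compact semi-separated scheme, every semi-flat complex is a direct limit of semi-flat complexes of \emph{locally countably presented} sheaves. Their corresponding result for flat sheaves holds on all quasi-compact quasi-separated schemes.
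\item Flat sheaves were known to be direct limits of vector bundles in special cases: on nonsingular curves and surfaces (Crawley-Boevey \cite[(5.4)]{CB}), and, given the resolution property, for sheaves such as $f_*\cO_Y$ with $Y$ affine and $f\colon Y\to X$ flat (Sch\"appi \cite[Theorem~1.3.1]{Sch}; see also \cite[Proposition~2.4.4]{Br} and \cite[Theorem~3.1]{BHM}).
\end{itemize}
There are also related statements about homotopy colimits in $\infty$-categories. See \cite[\S3.2]{Liang} for the projectively generated case and \cite[\S9.6]{SAG} for approximation by perfect complexes on algebraic spaces. We do not use them.

\subsection*{New results}
In this paper a \emph{tensor category} is a symmetric monoidal Grothendieck category $\cA$ in which $\ot$ preserves colimits in each variable, the unit $\one$ is finitely presented, and the dualizable objects generate. Algebras are associative and unital, and a \emph{DG algebra} is an algebra in the category $\Ch(\cA)$ of cochain complexes.

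A left DG $B$-module $F$ is \emph{semi-flat} if $-\ot_BF$ is exact and preserves acyclicity. A \emph{finite cell module} is a DG module with a finite filtration whose subquotients have the form $B\ot V[n]$, with $V\in\cA$ dualizable and $n\in\ZZ$. We write $\one[\eps]=\one\oplus\one\eps$, with $\eps^2=0$, for the algebra of dual numbers.

\begin{main}\label{A}
For a tensor category $\cA$ the following are equivalent.
\begin{enumerate}
\item The unit $\one$ is compact in the derived category $D(\cA)$.
\item For all exact sequences $0\to Y_{i+1}\to E_i\to Y_i\to0$ $(i\ge0)$ in $\cA$ and every $x\colon\one\to Y_0$, the iterated boundary $\delta^mx\in\Ext^m_\cA(\one,Y_m)$ vanishes for large $m$.
\item For every DG algebra $B$, the semi-flat DG $B$-modules are exactly the direct limits of finite cell modules.
\item For every algebra $B$ in $\cA$, every flat $B$-module is a direct limit of finitely presented flat $B$-modules.
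\item Every flat $\one[\eps]$-module is a direct limit of finitely presented flat $\one[\eps]$-modules.
\end{enumerate}
Under these conditions, the acyclic semi-flat DG modules are exactly the direct limits of acyclic finite cell modules.
\end{main}

Condition (2) holds whenever $\Ext^m_\cA(\one,-)=0$ for some $m\geq 1$. If $\cA$ is the category of abelian groups and $B$ is a ring, the finite cell modules are the bounded complexes of finitely generated free modules. Thus the Christensen--Holm theorem and Bak's theorem on DG rings both fall under the case $m=1$.

\begin{main}\label{B}
Let $X$ be a quasi-compact semi-separated scheme or, more generally, a quasi-compact algebraic stack with affine diagonal and finite cohomological dimension. The following are equivalent.
\begin{enumerate}
\item $X$ has the resolution property.
\item The semi-flat complexes on $X$ are exactly the direct limits of bounded complexes of vector bundles.
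\item Every flat sheaf on $X$ is a direct limit of vector bundles.
\end{enumerate}
\end{main}

In particular, (2) and (3) hold on every quasi-projective scheme over any commutative ring. Theorem~\ref{B} replaces ``countable'' by ``finite'' in the theorem of Positselski and \v S\v tov\'\i\v cek on every quasi-compact semi-separated scheme where this is possible. It also shows that on schemes Bak's additional condition follows from flatness.

For stacks the resolution property alone is not enough, and we identify the obstruction.

\begin{main}\label{C}
Let $X$ be a noetherian algebraic stack with affine diagonal. The following are equivalent.
\begin{enumerate}
\item $X$ has the resolution property, and its stabilizers at all geometric points of positive characteristic are linearly reductive.
\item On every stack affine over $X$, every semi-flat complex is a direct limit of bounded complexes of vector bundles.
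\item Every flat sheaf on $X[\eps]=X\times\Spec\ZZ[\eps]$ is a direct limit of vector bundles.
\end{enumerate}
\end{main}

As an application we globalize the fact that projective modules are summands of free modules. A sheaf is \emph{locally projective} if its modules of sections over affine opens are projective, of any rank. It is \emph{filtered by} a class $\cC$ if it is the union of a continuous well-ordered chain of subsheaves, starting at $0$, with successive quotients in $\cC$.

\begin{main}\label{D}
On a quasi-compact semi-separated scheme with the resolution property, a sheaf is locally projective if and only if it is a direct summand of a sheaf filtered by vector bundles.
\end{main}

Filtrations with countably generated quotients were known \cite{EGPT,EGO}, as was the case of the projective line over a field \cite[Corollary~4.7]{EEG}.

\subsection*{Method}
As in \cite{Laz,CH,Bak}, duality reduces the problem to showing that every section of $M\ot_BF$ comes from a section of $W\ot_BF$ for some dualizable module $W$ mapping to $M$. We ask the same question about cohomology classes of every degree. The main step, Lemma~\ref{key}, says that a class has this property as soon as its boundary does. Condition (2) of Theorem~\ref{A} then starts a descending induction.

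\section{Preliminaries}

We use the following standard fact; see \cite[(4.1)]{CB} and \cite[Theorem~1.5]{AR}.

\begin{fact}\label{lenzing}
Let $\cC$ be a class of finitely presented objects, closed under finite direct sums, in a locally finitely presented Grothendieck category. Let $\varinjlim\cC$ be the class of direct limits of objects of $\cC$. For an object $F$ the following are equivalent:
\begin{enumerate}
\item[(i)] $F\in\varinjlim\cC$;
\item[(ii)] $F$ is a filtered colimit of objects of $\cC$;
\item[(iii)] every morphism from a finitely presented object to $F$ factors through an object of $\cC$;
\item[(iv)] $F$ is a categorically pure quotient of a direct sum of objects of $\cC$.
\end{enumerate}
In particular, $\varinjlim\cC$ is closed under direct limits.
\end{fact}

Hence Theorems~\ref{A} and~\ref{B} give the analogues of all five conditions in \cite[Theorem~1.1]{CH}.

In this section and the next, $\cT$ is a tensor category and $B$ is an algebra in $\cT$. Later we take $\cT=\Ch(\cA)$. Left $B$-modules form a Grothendieck category, generated by the finitely presented modules $B\ot V$ with $V$ dualizable. A left module $F$ is \emph{flat} if $-\ot_BF$ is exact. All statements have right-handed versions.

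For left modules $N$ and $F$, let $[N,F]\in\cT$ be the internal Hom, so that $\Hom_\cT(\one,[N,F])=\Hom_B(N,F)$. Then $N^*=[N,B]$ is a right module, and there is a natural morphism
\[
\nu_{N,F}\colon N^*\ot_BF\longrightarrow[N,F].
\]
The module $N$ is \emph{dualizable} if $\nu_{N,N}$ is invertible. We quote the usual formal properties from \cite[Lemmas~5--8]{Bak}.

\begin{fact}\label{duality}
If $L$ is dualizable, then $\nu_{L,F}$ is invertible for all $F$, and $L$ is a retract of $L\ot(L^*\ot_BL)$. The functor $(-)^*$ is a duality between dualizable left modules and dualizable right modules. Dualizable modules are closed under extensions, direct summands, and tensor products with dualizable objects $V$ of $\cT$. The module $B\ot V$ is dualizable, with dual $V^\vee\ot B$.
\end{fact}

We call a short exact sequence of left modules \emph{tensor-pure} if it stays exact under $M\ot_B-$ for every right module $M$.

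\begin{lem}\label{flat}
Let $0\to F'\to F\to F''\to0$ be an exact sequence of left modules.
\begin{enumerate}
\item[(a)] If $F''$ is flat, the sequence is tensor-pure.
\item[(b)] If the sequence is tensor-pure, then $F$ is flat if and only if $F'$ and $F''$ are flat.
\item[(c)] If all three terms are dualizable, the dual sequence is exact.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Given $M$, choose an exact sequence $0\to K\to P\to M\to0$ with $P$ flat. Apply the snake lemma to the map from the given sequence tensored with $K$ to the given sequence tensored with $P$. Since $K\ot_BF''\to P\ot_BF''$ is monic, so is $M\ot_BF'\to M\ot_BF$.

(b) Let $M'\subseteq M$ be right modules. For a left module $G$, write $k(G)$ for the kernel of $M'\ot_BG\to M\ot_BG$. The snake lemma, together with tensor-purity for $M'$, $M$ and $M/M'$, gives an exact sequence $0\to k(F')\to k(F)\to k(F'')\to0$.

(c) Only the vanishing of $Q=\coker(F^*\to F'^*)$ needs proof. The map $\Hom_B(F'^*,Q)\to\Hom_B(F^*,Q)$ identifies with $\Hom(\one,Q\ot_BF')\to\Hom(\one,Q\ot_BF)$, which is injective by (a). It kills the projection $F'^*\to Q$, so $Q=0$.
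\end{proof}

\begin{lem}\label{nu}
If $N$ is finitely presented and $F$ is flat, then $\nu_{N,F}$ is invertible. A module is dualizable if and only if it is finitely presented and flat.
\end{lem}

\begin{proof}
Both $(-)^*\ot_BF$ and $[-,F]$ turn cokernels into kernels, and $N$ is the cokernel of a morphism between dualizable modules. This proves the first assertion. Taking $F=N$ shows that finitely presented flat modules are dualizable. Conversely, if $L$ is dualizable, then $\Hom_B(L,-)\cong\Hom(\one,L^*\ot_B-)$ preserves direct limits, and $-\ot_BL\cong[L^*,-]$ is left exact.
\end{proof}

Write $h^i=\Ext^i_\cT(\one,-)$.

\begin{lem}\label{efface}
\begin{enumerate}
\item[(a)] Let $i\ge1$ and $t\in h^i(Y)$. There is an exact sequence $0\to\one\xrightarrow{\eta}U\to U'\to0$ of dualizable objects of $\cT$ such that $t$ maps to zero in $h^i(U\ot Y)$.
\item[(b)] Every $h^i$ preserves direct limits.
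\end{enumerate}
\end{lem}

\begin{proof}
(a) Represent $t$ by a Yoneda extension ending in an epimorphism $E\to\one$. Dualizable objects generate and $\one$ is finitely presented. So there is a morphism $V\to E$, with $V$ dualizable, such that the composite $p\colon V\to\one$ is epic. Then $p^*t=0$ in $\Ext^i(V,Y)$.

Put $U=V^\vee$ and $\eta=p^\vee$. The functors $V\ot-$ and $U\ot-$ are exact and adjoint, so $\Ext^i(V,Y)\cong h^i(U\ot Y)$. This isomorphism takes $p^*t$ to $(\eta\ot Y)_*t$, which therefore vanishes.

For all objects $T$ and $Z$, the map $\Hom(T,\eta\ot Z)$ identifies with the injection $\Hom(T,Z)\to\Hom(V\ot T,Z)$. Hence $\eta\ot Z$ is monic for every $Z$. By Lemma~\ref{flat}(b), the finitely presented object $U'=\coker\eta$ is flat. By Lemma~\ref{nu} it is dualizable.

(b) This is true for $i=0$. As $\cT$ has functorial injective resolutions and exact direct limits, it suffices to show that $h^i(J)=0$ for $i\ge1$ whenever $J=\varinjlim J_\alpha$ with all $J_\alpha$ injective. Let $t\in h^i(J)$ and choose $U$ as in (a). Then $t$ is the boundary of an element of $h^{i-1}(U'\ot J)$.

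Each sequence $0\to J_\alpha\to U\ot J_\alpha\to U'\ot J_\alpha\to0$ splits, so $h^0(U\ot J)\to h^0(U'\ot J)$ is onto. This gives $t=0$ if $i=1$. If $i>1$, then $h^{i-1}(U'\ot J)=0$ by induction, because the objects $U'\ot J_\alpha$ are injective.
\end{proof}

\section{The lifting lemma}

Call a class $\cS$ of dualizable right $B$-modules \emph{stable} if it contains $0$ and is closed under isomorphisms, extensions, and $U\ot-$ for every dualizable $U\in\cT$. Fix a stable class $\cS$ and a flat left module $F$. For a right module $M$ put
\[
\Phi^i(M)=h^i(M\ot_BF).
\]
Since $F$ is flat, the $\Phi^i$ form a cohomological $\delta$-functor. They preserve direct limits by Lemma~\ref{efface}(b).

Call $x\in\Phi^i(M)$ \emph{finite} if it lies in the image of $\Phi^i(W)\to\Phi^i(M)$ for some morphism $W\to M$ with $W\in\cS$. The finite elements form a subgroup, and morphisms take finite elements to finite elements. If $P\in\varinjlim\cS$, then every element of $\Phi^i(P)$ is finite.

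\begin{lem}\label{key}
Let $0\to K\xrightarrow{\iota}P\to M\to0$ be exact, with $P\in\varinjlim\cS$. Let $i\ge0$ and $x\in\Phi^i(M)$. If $\delta x\in\Phi^{i+1}(K)$ is finite, then $x$ is finite.
\end{lem}

\begin{proof}
Write $\delta x=f_*t$, where $W\in\cS$, $f\colon W\to K$ and $t\in\Phi^{i+1}(W)$. Write $P=\varinjlim P_\alpha$ with $P_\alpha\in\cS$ and canonical maps $c_\alpha\colon P_\alpha\to P$. Since $W$ is finitely presented, $\iota f=c_\alpha g$ for some $\alpha$ and some $g\colon W\to P_\alpha$. We have $(c_\alpha g)_*t=\iota_*\delta x=0$. After increasing $\alpha$, we may therefore assume that $g_*t=0$.

By Lemma~\ref{efface}(a) there is an exact sequence $0\to\one\xrightarrow{\eta}U\to U'\to0$ of dualizable objects such that $t$ maps to zero in $\Phi^{i+1}(U\ot W)$. The morphism
\[
j=(\eta\ot W,\,g)\colon W\longrightarrow(U\ot W)\oplus P_\alpha
\]
satisfies $j_*t=0$. Its first component is monic, with cokernel $U'\ot W$. Hence $j$ is monic, and its cokernel $W'$ fits into an exact sequence
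\[
0\longrightarrow P_\alpha\longrightarrow W'\longrightarrow U'\ot W\longrightarrow0 .
\]
In particular $W'\in\cS$. There is a commutative diagram with exact rows
\[
\xymatrix{
0\ar[r]&W\ar[r]^-{j}\ar[d]^{f}&(U\ot W)\oplus P_\alpha\ar[r]\ar[d]^{(0,\,c_\alpha)}&W'\ar[r]\ar[d]^{f'}&0\\
0\ar[r]&K\ar[r]^-{\iota}&P\ar[r]&M\ar[r]&0.}
\]
Since $j_*t=0$, we have $t=\delta t'$ for some $t'\in\Phi^i(W')$. Then $\delta(x-f'_*t')=\delta x-f_*t=0$. So $x-f'_*t'$ comes from $\Phi^i(P)$ and is finite. As $f'_*t'$ is finite, so is $x$.
\end{proof}

\begin{prp}\label{criterion}
Suppose that for every finitely presented right module $M$ and every $x\in\Phi^0(M)$ there are exact sequences
\[
0\to M_{i+1}\to P_i\to M_i\to0\qquad(0\le i<m)
\]
with $M_0=M$ and $P_i\in\varinjlim\cS$, such that $\delta^mx=0$ in $\Phi^m(M_m)$. Then $F$ is a direct limit of modules $W^*$ with $W\in\cS$.
\end{prp}

\begin{proof}
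Applying Lemma~\ref{key} $m$ times shows that each such $x$ is finite. Every right module is a direct limit of finitely presented ones, so all elements of $\Phi^0(M)$ are finite for every right module $M$.

Let $\varphi\colon N\to F$ be a morphism with $N$ finitely presented. By Lemma~\ref{nu} it corresponds to an element $x\in\Phi^0(N^*)$. Write $x=f_*y$ with $W\in\cS$, $f\colon W\to N^*$ and $y\in\Phi^0(W)$. Put $L=W^*$, and let $\kappa$ be the composite $N\to N^{**}\xrightarrow{f^*}L$. Under the identification $W\cong L^*$ we have $\kappa^*=f$, and $y$ corresponds to a morphism $\lambda\colon L\to F$. Naturality of $\nu$ gives $\lambda\kappa=\varphi$. Now apply Fact~\ref{lenzing}.
\end{proof}

\section{Proof of Theorem~\ref{A}}

\subsection{Finite cell modules}
Let $\cA$ be a tensor category. A \emph{disk} is a complex $\Cone(\id_{V[n]})$ with $V\in\cA$ dualizable. Bounded complexes of dualizable objects are dualizable in $\Ch(\cA)$, the disks generate $\Ch(\cA)$, and $\Hom_{\Ch(\cA)}(\one,-)=\Hom_\cA(\one,Z^0(-))$ preserves direct limits. So $\cT=\Ch(\cA)$ is a tensor category.

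Conversely, every dualizable object of $\Ch(\cA)$ is a bounded complex of dualizable objects. It is bounded because it is finitely presented, hence a quotient of a finite sum of disks. Its terms are dualizable because the monoidal functor $C\mapsto\bigoplus_nC^n$ preserves duals.

Let $B$ be a DG algebra. Let $\cS$ be the class of finite cell right DG modules, and let $\cS_{\mathrm{ac}}\subseteq\cS$ consist of the acyclic ones. Modules in $\cS$ are dualizable by Fact~\ref{duality}. If $U$ is a bounded complex of dualizable objects, then $U\ot-$ is exact and preserves acyclicity, and $U\ot V[n]\ot B$ lies in $\cS$. Hence both $\cS$ and $\cS_{\mathrm{ac}}$ are stable.

By Lemma~\ref{flat}(c), the dual of a module in $\cS$ is a finite cell left module. By Lemma~\ref{flat}(a),(b), semi-flat modules are closed under extensions. They are also closed under direct limits, and they include the modules $B\ot V[n]$. Thus every direct limit of finite cell modules is semi-flat.

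The next lemma is the usual construction of a cell resolution.

\begin{lem}\label{resolution}
Every right DG module $M$ admits an epic quasi-isomorphism $P\to M$ with $P\in\varinjlim\cS$.
\end{lem}

\begin{proof}
Choose $p_0\colon Q_0\to M$ that is epic and is epic on cohomology, where $Q_0$ is a direct sum of modules $V[n]\ot B$ and $D\ot B$, with $V$ dualizable and $D$ a disk.

Given $p_k\colon Q_k\to M$, choose a direct sum $C$ of complexes $V[n]$ and an epimorphism from $C$ onto the subcomplex of cocycles of $\ker p_k$. Put $Q_{k+1}=\Cone(C\ot B\to Q_k)$, and extend $p_k$ by zero to $p_{k+1}\colon Q_{k+1}\to M$. The kernel of $H(p_k)$ is the image of $H(\ker p_k)$, so it is killed by $Q_k\to Q_{k+1}$. Hence $P=\varinjlim Q_k\to M$ is an epic quasi-isomorphism.

By Fact~\ref{lenzing}, it remains to show that $Q_k\in\varinjlim\cS$ for all $k$. This is clear for $k=0$. Suppose that $Q_k=\varinjlim W_\alpha$ with $W_\alpha\in\cS$. Passing to finite subsums of $C$ exhibits $Q_{k+1}$ as a direct limit of cones of morphisms $W\to Q_k$ with $W\in\cS$. Such a morphism factors through some $W_\alpha$, and its cone is $\varinjlim_{\beta\ge\alpha}\Cone(W\to W_\beta)$, which lies in $\varinjlim\cS$. So $Q_{k+1}\in\varinjlim\cS$.
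\end{proof}

\begin{lem}\label{acyclic}
If $F$ is acyclic and semi-flat, then $M\ot_BF$ is acyclic for every right DG module $M$. If $W\in\cS_{\mathrm{ac}}$, then $W^*$ is acyclic.
\end{lem}

\begin{proof}
Take $P\to M$ as in Lemma~\ref{resolution}. Since $F$ is semi-flat, $P\ot_BF\to M\ot_BF$ is a quasi-isomorphism. Since $P$ is semi-flat and $F$ is acyclic, $P\ot_BF$ is acyclic.

By Fact~\ref{duality}, the complex $L=W^*$ is a retract of $L\ot(W\ot_BL)\cong W\ot_B(L\ot L)$. The latter is acyclic by the right-handed version of the first assertion.
\end{proof}

\subsection{The implication (2)$\Rightarrow$(3) and the acyclic case}
Let $F$ be semi-flat. We verify the hypothesis of Proposition~\ref{criterion} in $\cT=\Ch(\cA)$. Given $M_0=M$, construct exact sequences
\[
0\to M_{i+1}\to P_i\to M_i\to0\qquad(i\ge0)
\]
as follows. Take $P_0\to M_0$ from Lemma~\ref{resolution}. For $i\ge1$, let $P_i$ be a direct sum of modules $D\ot B$, with $D$ a disk, that maps onto $M_i$. Then every $P_i$ lies in $\varinjlim\cS$. For $i\ge1$ the module $M_i$ is acyclic, and hence so is $M_i\ot_BF$.

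Put $Y_i=Z^0(M_i\ot_BF)$ and $E_i=Z^0(P_i\ot_BF)$, and regard these objects of $\cA$ as complexes in degree zero. For each $i\geq 0$ the inclusions form a commutative diagram in $\Ch(\cA)$:
\[
\xymatrix{
0\ar[r]&Y_{i+1}\ar[r]\ar[d]&E_i\ar[r]\ar[d]&Y_i\ar[r]\ar[d]&0\\
0\ar[r]&M_{i+1}\ot_BF\ar[r]&P_i\ot_BF\ar[r]&M_i\ot_BF\ar[r]&0.}
\]
The bottom row is exact because $F$ is flat. The top row is exact because $M_{i+1}\ot_BF$ is acyclic.

An element $x\in\Phi^0(M)$ is a morphism $\one\to Y_0$ in $\cA$. By the diagrams, $\delta^mx\in\Phi^m(M_m)$ is the image of the iterated boundary of $x$ along the top rows under
\[
\Ext^m_\cA(\one,Y_m)\longrightarrow\Ext^m_{\Ch(\cA)}(\one,Y_m)\longrightarrow\Phi^m(M_m).
\]
The first map here is induced by the exact inclusion $\cA\to\Ch(\cA)$. By (2), $\delta^mx=0$ for large $m$. Proposition~\ref{criterion} now shows that $F$ is a direct limit of finite cell modules. This proves (3).

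Suppose in addition that $F$ is acyclic. This time take every $P_i$, including $P_0$, to be a direct sum of modules $D\ot B$, so that $P_i\in\varinjlim\cS_{\mathrm{ac}}$. All the complexes $M_i\ot_BF$ are acyclic by Lemma~\ref{acyclic}, so the same argument applies to $\cS_{\mathrm{ac}}$. Thus $F$ is a direct limit of modules $W^*$ with $W\in\cS_{\mathrm{ac}}$, and these are acyclic by Lemma~\ref{acyclic}. Conversely, a direct limit of acyclic modules is acyclic. This proves the last assertion of the theorem.

\subsection{The implications (3)$\Rightarrow$(4)$\Rightarrow$(5)}
Place an algebra $B$ and a flat $B$-module $F$ in degree zero. Then $F$ is semi-flat, so $F=\varinjlim L_\alpha$ with finite cell modules $L_\alpha$. Taking components of degree zero gives $F=\varinjlim L_\alpha^0$. Each $L_\alpha^0$ is a finite extension of modules $B\ot V$, so it is finitely presented and flat. This proves (4), and (5) is a special case.

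\subsection{The implication (5)$\Rightarrow$(2)}\label{converse}
Let sequences $0\to Y_{i+1}\to E_i\to Y_i\to0$ and a morphism $x\colon\one\to Y_0$ be given.

\emph{Step 1: reduction to flat objects.}
Put $Y'_0=\one$, mapping to $Y_0$ by $x$. Given a flat object $Y'_i$ with a map to $Y_i$, choose a flat object $E'_i$ mapping onto $E_i\times_{Y_i}Y'_i$. Then $Y'_{i+1}=\ker(E'_i\to Y'_i)$ is flat by Lemma~\ref{flat}, and it maps to $Y_{i+1}$. The new short exact sequences map compatibly to the old ones. We may therefore assume that $Y_0=\one$, that $x=\id$, and that all $Y_i$ and $E_i$ are flat.

Let $e_i\in\Ext^1(Y_i,Y_{i+1})$ be the class of the $i$th sequence. We must show that the Yoneda product $e_{m-1}\cdots e_0$ vanishes for large $m$.

\emph{Step 2: a flat module over $B=\one[\eps]$.}
Add a sequence with index $-1$ by setting $E_{-1}=Y_0$ and $Y_{-1}=0$. Put $F=\bigoplus_{i\ge-1}E_i$ and $G=\bigoplus_{i\ge0}Y_i$. The sum of all the sequences is a tensor-pure exact sequence of flat objects of $\cA$,
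\begin{equation}\label{selfext}
0\longrightarrow G\xrightarrow{\ \iota\ }F\xrightarrow{\ q\ }G\longrightarrow0 .
\end{equation}
Its class $e\in\Ext^1(G,G)$ satisfies $\pr_{i+1}e=e_i\pr_i$, where $\pr_i\colon G\to Y_i$ is the projection. Make $F$ a $B$-module by letting $\eps$ act as $\iota q$.

We claim that $F$ is flat over $B$. For a $B$-module $M$, consider the commuting square-zero endomorphisms $a=\eps\ot\id$ and $b=\id\ot\eps$ of $M\ot F$. Let $C(M)$ be the $2$-periodic complex with all terms $M\ot F$ and with differentials alternately $a-b$ and $a+b$. The functor $C$ is exact, since $F$ is flat in $\cA$. If $\eps M=0$, then $C(M)$ is acyclic because \eqref{selfext} is tensor-pure. The sequence $0\to\eps M\to M\to M/\eps M\to0$ then shows that $C(M)$ is acyclic for every $M$. Hence, naturally in $M$,
\[
M\ot_BF=\coker(a-b)\cong\im(a+b)=\ker(a-b).
\]
The right-hand side is left exact in $M$, which proves the claim.

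\emph{Step 3: vanishing of the product.}
For a flat $B$-module $L$ put $\bar L=L/\eps L$. Tensoring $0\to\one\to B\to\one\to0$ with $L$ gives a natural exact sequence $0\to\bar L\to L\to\bar L\to0$. Let $e_L$ be its class. For $L=F$ this sequence is \eqref{selfext}.

By (5), $F=\varinjlim L_\alpha$ with $L_\alpha$ finitely presented and flat. Then $G=\varinjlim\bar L_\alpha$. So the inclusion $u\colon\one=Y_0\to G$ factors as $u=\psi v$, where $L=L_\alpha$ for some $\alpha$ and $\psi\colon\bar L\to G$ is induced by $L\to F$. Naturality gives $e\psi=\psi e_L$. Since $\bar L$ is finitely presented in $\cA$, we have $\pr_m\psi=0$ for large $m$. For such $m$,
\[
e_{m-1}\cdots e_0=\pr_m e^m u=\pr_m e^m\psi v=\pr_m\psi\,e_L^m\,v=0 .
\]

\subsection{The equivalence (1)$\Leftrightarrow$(2)}
Assume (1). The sequences in (2) give morphisms
\[
Y_0\to Y_1[1]\to Y_2[2]\to\cdots
\]
in $D(\cA)$. Their homotopy colimit has no cohomology, so it is zero. By compactness, $\varinjlim_m\Ext^m(\one,Y_m)=0$. This gives (2).

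Assume (2), and write $h^i=\Ext^i_\cA(\one,-)$. Let $C$ be an acyclic complex with $h^i(C^n)=0$ for all $i\ge1$ and all $n$. We claim that the complex $h^0(C)$ is acyclic. Given $x\colon\one\to Z^nC$, apply (2) to the sequences
\[
0\to Z^{n-i-1}C\to C^{n-i-1}\to Z^{n-i}C\to0\qquad(i\ge0).
\]
The boundary maps $h^i(Z^{n-i}C)\to h^{i+1}(Z^{n-i-1}C)$ are injective for $i\ge1$. Hence already $\delta x=0$, and $x$ lifts to $C^{n-1}$. This proves the claim.

Every complex has a K-injective resolution with injective terms \cite[Tag~079P]{Stacks}. Represent a family of objects of $D(\cA)$ by such complexes $J_\alpha$, and choose such a resolution $\bigoplus_\alpha J_\alpha\to J$. By Lemma~\ref{efface}(b), the claim applies to the cone of this map. So
\[
\textstyle\bigoplus_\alpha h^0(J_\alpha)=h^0\bigl(\bigoplus_\alpha J_\alpha\bigr)\longrightarrow h^0(J)
\]
is a quasi-isomorphism. This says that $\one$ is compact, and completes the proof of Theorem~\ref{A}.\qed

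\section{Schemes and stacks}

Let $X$ be a quasi-compact algebraic stack with affine diagonal. For a scheme, this means quasi-compact and semi-separated. Choose a smooth surjection $\pi\colon X'\to X$ from an affine scheme. Then $\pi$ is affine and faithfully flat. We recall some standard facts.

The category $\Qcoh(X)$ is Grothendieck, $\cO_X$ is finitely presented, and the dualizable objects are the vector bundles. So $\Qcoh(X)$ is a tensor category in our sense exactly when $X$ has the resolution property.

The functors $\pi^*$ and $\pi_*$ are exact and faithful, and $\pi_*(M)\ot F\cong\pi_*(M\ot\pi^*F)$. Hence $F$ is flat, or semi-flat, if and only if $\pi^*F$ is. Our notions of flatness therefore agree with the usual local ones.

Finally, every sheaf $M$ embeds into $\pi_*\pi^*M$, which has no higher cohomology. Hence
\begin{equation}\label{coh}
\Ext^i_{\Qcoh(X)}(\cO_X,-)\cong H^i(X,-)
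\end{equation}
as $\delta$-functors. \emph{Finite cohomological dimension} means that these functors vanish for large $i$. This holds if $X$ is a scheme, by \v Cech cohomology. By \cite[Theorem~2.1]{HR} it also holds if $X$ is an algebraic space, a tame stack, or a stack over $\mathbb Q$.

\begin{proof}[Proof of Theorem~\ref{B}]
(1)$\Rightarrow$(2). By \eqref{coh}, the tensor category $\Qcoh(X)$ satisfies condition (2) of Theorem~\ref{A}. Apply Theorem~\ref{A}(3) to $B=\cO_X$. Its finite cell modules are the bounded complexes of vector bundles.

(2)$\Rightarrow$(3). Take components of degree zero.

(3)$\Rightarrow$(1). This implication is known (compare \cite[Proposition~1.4.4]{Hov}) and needs no assumption on cohomological dimension. Write the flat sheaf $\pi_*\cO_{X'}$ as a direct limit of vector bundles $V_\alpha$. For every sheaf $M$,
\[
\Gamma(X',\pi^*M)=\Gamma(X,\pi_*\cO_{X'}\ot M)=\varinjlim\Hom(V_\alpha^\vee,M).
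\]
Let $M'\subseteq M$ be the sum of the images of all morphisms from vector bundles to $M$. The formula gives $\pi^*M'=\pi^*M$, so $M'=M$.
\end{proof}

\begin{rmk}
Suppose that the conditions of Theorem~\ref{B} hold, and let $F$ be a semi-flat complex. If $F$ is concentrated in an interval of degrees, the approximating complexes can be chosen in the same interval, because brutal truncation commutes with direct limits. If $F$ is acyclic, they can be chosen acyclic, by the last assertion of Theorem~\ref{A}.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{C}]
(1)$\Rightarrow$(2). By Hall and Rydh \cite[Theorems~B and~C]{HR}, a noetherian algebraic stack with affine stabilizers has finite cohomological dimension if its stabilizers in positive characteristic are linearly reductive. Finite cohomological dimension and the resolution property both pass to stacks affine over $X$. So Theorem~\ref{B} applies.

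(2)$\Rightarrow$(3). Take components of degree zero.

(3)$\Rightarrow$(1). Pulling back to $X[\eps]$ and restricting to $X$ shows that every flat sheaf on $X$ is a direct limit of vector bundles. By the preceding proof, $X$ has the resolution property. Thus $\Qcoh(X)$ is a tensor category satisfying condition (5) of Theorem~\ref{A}, and hence also condition (2) of that theorem.

Suppose that the stabilizer $G$ of a point $\Spec k\to X$ is not linearly reductive, where $k$ is algebraically closed of characteristic $p>0$. Then $G$ contains a subgroup $H$ isomorphic to $\alpha_p$ or $\ZZ/p$. Indeed, if $G^0$ is not of multiplicative type, it contains $\alpha_p$ by \cite[IV, \S3, 3.7]{DG}. Otherwise $p$ divides the order of $G(k)/G^0(k)$, by Nagata's theorem \cite[IV, \S3, 3.6]{DG}. In that case the abelian group $G^0(k)$ is uniquely $p$-divisible, so $H^2(\ZZ/p,G^0(k))=0$, and a subgroup of order $p$ in the quotient lifts to $G(k)$.

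The induced morphism $f\colon BH\to X$ is affine. To see this, note that its base change to $X'$ is the quotient of the affine scheme $\Spec k\times_XX'$ by a free action of the finite group scheme $H$. So $f_*$ is exact, and $H^*(X,f_*-)\cong H^*(BH,-)$ as $\delta$-functors.

The abelian category $\Qcoh(BH)$ is the category of modules over $k[t]/(t^p)$, with $\cO_{BH}$ corresponding to $k$. Cut a free resolution of $k$ into short exact sequences. Since $k$ has infinite projective dimension, all iterated boundaries of $\id_k$ are nonzero. Applying $f_*$ and \eqref{coh} gives sequences in $\Qcoh(X)$ that violate condition (2) of Theorem~\ref{A}. This is a contradiction.
\end{proof}

\begin{exa}
The construction in \S\ref{converse} gives explicit counterexamples. Let $k$ be a field of characteristic $2$, let $R=k[\eps]$, and let $H=\{1,g\}$ be the group of order two. Work in the category of representations of $H$ over $k$, and take $Y_i=k$ and $E_i=kH$ for all $i\geq 0$. The resulting module $F$ is free over $R$ on a basis $v_0,v_1,\dots$, with
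\[
gv_i=v_i+\eps v_{i+1}.
\]
The generator of $H^1(H,k)$ is not nilpotent. So $F$ is not a direct limit of $RH$-modules that are free of finite rank over $R$.
\end{exa}

\begin{rmk}
One cannot replace $X[\eps]$ by $X$ in Theorem~\ref{C}(3). Let $X$ be a regular noetherian stack with affine diagonal and the resolution property. Every coherent sheaf on $X$ has a finite resolution by vector bundles. So Proposition~\ref{criterion} applies in $\cT=\Qcoh(X)$, with $\cS$ the class of vector bundles and $M_m=0$. Thus every flat sheaf on $X$ is a direct limit of vector bundles, whatever the stabilizers are.
\end{rmk}

\section{Locally projective sheaves}

\begin{proof}[Proof of Theorem~\ref{D}]
A filtration by vector bundles splits on each affine open subscheme, which proves ``if''.

For the converse, let $\mathcal E$ be the class of sheaves $E$ with $\Ext^1(V,E)=0$ for all vector bundles $V$. Let ${}^\perp\mathcal E$ be the class of sheaves $F$ with $\Ext^1(F,E)=0$ for all $E\in\mathcal E$. We use two known results.
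\begin{itemize}
\item Since vector bundles generate, ${}^\perp\mathcal E$ consists exactly of the direct summands of sheaves filtered by vector bundles (\cite[Corollary~2.15]{SS}; see also \cite[Proposition~2]{Bak}). By Eklof's lemma, every sheaf filtered by ${}^\perp\mathcal E$ lies in ${}^\perp\mathcal E$.
\item Every locally projective sheaf is filtered by locally projective sheaves that are locally countably generated (\cite{EGPT}; see also \cite[Theorem~A and the discussion following it]{EGO}).
\end{itemize}
It therefore suffices to show that $\Ext^1(F,E)=0$ when $E\in\mathcal E$ and $F$ is locally projective and locally countably generated. Fix a finite affine open cover of the scheme.

By Theorem~\ref{B}, $F=\varinjlim_{\alpha\in I}V_\alpha$ with vector bundles $V_\alpha$. Choose a countable directed subset $I_0\subseteq I$ such that $F_0=\varinjlim_{I_0}V_\alpha$ maps onto $F$. On each member of the cover, the kernel of $F_0\to F$ is a direct summand of $F_0$, so it is countably generated. Hence the kernel maps to zero in $F_1=\varinjlim_{I_1}V_\alpha$ for some countable directed $I_1\supseteq I_0$. Iterate this step, take the union of the sets $I_k$, and pass to a cofinal sequence. This gives $F=\varinjlim_{n\in\mathbb N}V_n$. The exact sequence $0\to\bigoplus V_n\to\bigoplus V_n\to F\to0$ then yields
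\[
\Ext^1(F,E)\cong{\varprojlim}^1\Hom(V_n,E).
\]
We show that this inverse system satisfies the Mittag-Leffler condition.

Fix $n$. Projective modules are Mittag-Leffler modules \cite[II, \S2.1]{RG}, so on each member of the cover the images of the maps $V_l^\vee\to V_n^\vee$ stabilize as $l$ grows. Choose $m\ge n$ such that these images are equal on the whole scheme for all $l\ge m$.

Let $l\ge m$. The projection $V_l^\vee\times_{V_n^\vee}V_m^\vee\to V_m^\vee$ is then onto. By the resolution property there are a vector bundle $W$ and a morphism from $W^\vee$ to this fibre product such that $W^\vee\to V_m^\vee$ is onto. Dualizing gives a commutative square
\[
\xymatrix{V_n\ar[r]\ar[d]&V_m\ar[d]\\ V_l\ar[r]&W}
\]
in which $V_m\to W$ is monic and has a vector bundle as cokernel. Since $E\in\mathcal E$, every morphism $V_m\to E$ extends to $W$. The composite $V_l\to W\to E$ then has the same restriction to $V_n$ as the given morphism. Thus $\Hom(V_l,E)$ and $\Hom(V_m,E)$ have the same image in $\Hom(V_n,E)$. The system is therefore Mittag-Leffler, and its ${\varprojlim}^1$ vanishes.
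\end{proof}

\end{document}
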